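\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\Delta}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newenvironment{pf}[1]{\par\medskip\noindent{\bf #1:} }{\hfill$\Box$\par\medskip}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}

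\title{Global solutions of the non isothermal Korteweg system\\ at the optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\subsubsection*{Abstract}
We study the Cauchy problem in $\R^N$ for the Dunn--Serrin model of a viscous, heat conducting and capillary fluid, with coefficients depending on the density. Haspot proved global well-posedness near a stable equilibrium in critical Besov spaces built on $L^2$ when $N\geq3$, and needed more regularity when $N=2$.

Taking the density, the momentum and the total energy as unknowns, we prove global existence and uniqueness for all $N\geq2$ and small data in a larger critical space, built on the multipliers from $H^{1/2}$ to $L^2$. The density need not be uniformly close to a constant. For $N=2,3$ the result covers the critical Besov spaces of indices $(p,r)$ with $2\leq p<2N$, or $p=2N$ and $r\leq2$. We prove norm inflation for $p>2N$, and for $p=2N$ and $r>2$, so this range is optimal. The local theory holds in the same optimal range in every dimension.

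\section{Introduction}
\subsection{The Korteweg model with heat conduction}
In a fluid of Korteweg type the internal energy depends on the gradient of the density, so that liquid-vapor interfaces can be described as thin layers. We use the model of Dunn and Serrin \cite{DS}, in the form given by Haspot \cite{H1}. As in Theorems 1 and 2 of \cite{H1}, the coefficients depend only on the density, and the thermal energy $\theta$ is proportional to the temperature. After absorbing the constant of proportionality in the coefficients, the density $\rho$, the velocity $u$ and $\theta$ satisfy in $\R^N$, $N\geq2$,
\begin{equation}\tag{NHV}
\begin{cases}
\p_t\rho+\dv(\rho u)=0,\\
\p_t(\rho u)+\dv(\rho u\otimes u)-\dv D+\n\big(P_0(\rho)+\theta P_1(\rho)\big)=\rho\n g,\\
\p_t(\rho\theta)+\dv(\rho\theta u)-\dv(\chi\n\theta)+\theta P_1(\rho)\dv u=D:\n u,
\end{cases}
\end{equation}
where
$$D=\mu(\n u+{}^t\n u)+\lambda\dv u\,\Id,\qquad g=\kappa\D\rho+\tfrac12\kappa'|\n\rho|^2 .$$
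We normalize the reference state to $(1,0,\bar\theta)$, with $\bar\theta>0$. We fix a compact interval $\cI\subset(0,\infty)$ containing $1$ in its interior, and assume throughout that $\kappa,\mu,\lambda,\chi,P_0,P_1$ are smooth near $\cI$, with
\begin{equation}\tag{C}
\kappa>0,\quad\mu>0,\quad 2\mu+\lambda>0,\quad\chi>0\quad\text{on }\cI .
\end{equation}
We set $\beta=P_0'(1)+\bar\theta P_1'(1)$ and $\gamma=P_1(1)$. For the global results we also assume the strict form of the stability condition of \cite[Section 4.1]{H1}:
\begin{equation}\tag{D}
\beta>0 .
\end{equation}

\subsection{The total energy as an unknown}
Define $\Pi$ by $\rho\Pi'-\Pi=P_0(\rho)-P_0(1)$ and $\Pi(1)=0$, so that $\Pi'(1)=0$. We set
\begin{equation}\label{unk}
q=\rho-1,\quad m=\rho u,\quad \cT=\theta-\bar\theta,\quad e=\rho\cT+\tfrac12\rho|u|^2+\tfrac12\kappa|\n\rho|^2+\Pi(\rho).
\end{equation}
Up to an affine function of $\rho$, $e$ is the total energy per unit volume. We have
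$$\rho\n g=\dv\big((\rho g+\tfrac12\kappa|\n\rho|^2)\Id-\kappa\n\rho\otimes\n\rho\big),$$
$$\p_t(\tfrac12\kappa|\n\rho|^2)=g\dv m-\dv(\kappa\dv m\,\n\rho).$$
With $P=P_0(\rho)-P_0(1)+\theta P_1(\rho)$, the energy balance is therefore
$$\p_te=\dv\Big(\chi\n\cT+Du+gm-\kappa\dv m\,\n q-\big(\rho\cT+\tfrac12\rho|u|^2+\Pi+P\big)u\Big).$$
We use the notation
$$U=(q,m,e),\qquad v=(q,\n q,m),\qquad w=(v,\n v,e).$$
A symbol such as $\{vw\}$ stands for a finite sum of terms, each of which is a smooth function of $q$ times a component of $v$ and a component of $w$. Since $\cT=e/\rho+\{vv\}$, the system (NHV) is equivalent, for classical solutions, to
\begin{equation}\tag{S}
\begin{cases}
\p_tq+\dv m=0,\\
\p_tm=\dv\big(\A(\rho)U-\beta q\,\Id+\cQ\big),\\
\p_te=\D(\alpha(\rho)e)+\dv\big(-\bar\theta\gamma m+\cJ\big).
\end{cases}
\end{equation}
Here $\alpha(\rho)=\chi(\rho)/\rho$, $\cQ=\{vv\}$, $\cJ=\{vw\}+\{vvv\}$ and
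$$\A(\varrho)U=\frac{\mu(\varrho)}{\varrho}(\n m+{}^t\n m)+\Big(\frac{\lambda(\varrho)}{\varrho}\dv m+\varrho\kappa(\varrho)\D q-\frac{P_1(\varrho)}{\varrho}e\Big)\Id .$$
More precisely, $\cJ=\cJ_2+\{qv\n v\}+\{ve\}+\{vv\}+\{vvv\}$, where, with the coefficients taken at $\rho=1$,
\begin{equation}\label{J2}
\begin{aligned}
\cJ_2={}&-\tfrac\chi2\n\big(|m|^2+\kappa|\n q|^2\big)+\mu(\n m+{}^t\n m)m\\
&+(\lambda\dv m+\kappa\D q)m-\kappa\dv m\,\n q .
\end{aligned}
\end{equation}
We always prescribe the initial value of $U$. When $(\rho_0,u_0,\theta_0)$ is given, $U_0$ is defined by (\ref{unk}).

\section{Mathematical results}
Up to a change of $P_0$ and $\bar\theta$, the system is invariant under $(q,m,e)\mapsto(q,km,k^2e)(k^2t,kx)$. The critical Besov spaces for high frequencies are thus the spaces
$$\bB^s_{p,r}=B^s_{p,r}\times B^{s-1}_{p,r}\times B^{s-2}_{p,r}\quad\text{with }s=N/p.$$

In the isothermal case, Danchin and Desjardins \cite{DD} proved global well-posedness for small critical data with $p=2$, $r=1$. Charve, Danchin and Xu \cite{CDX} extended this to an $L^p$ framework. For quantum capillarity and a viscosity proportional to $\rho$, Haspot \cite{H2} obtained local solutions with bounded density and momentum in $\mathrm{bmo}^{-1}$, and global ones with $p=2$, $r=\infty$.

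For (NHV), Theorem 1 of \cite{H1} gives a unique global solution when $N\geq3$ and the data are small in
\begin{equation}\label{old}
q_0\in\dot B^{\frac N2-1}_{2,1}\cap\dot B^{\frac N2}_{2,1},\qquad u_0\in\dot B^{\frac N2-1}_{2,1},\qquad \cT_0\in\dot B^{\frac N2-1}_{2,1}+\dot B^{\frac N2-2}_{2,1}.
\end{equation}
For $N=2$, Theorem 2 of \cite{H1} requires $\e'>0$ additional derivatives. We know of no later improvement of these two results in critical spaces.

More is known for heat conducting fluids without capillarity. Danchin and He \cite{DH} constructed global solutions in an $L^p$ framework with $N\geq3$ and $p<N$. With the temperature as an unknown, ill-posedness was proved by Chen, Miao and Zhang \cite{CMZ} for $p>N=3$, and by Iwabuchi and Ogawa \cite{IO} for $N=2$. Chikami and Danchin \cite{CD} discovered that the total energy is a better unknown, and obtained local solutions in Lagrangian coordinates for $p<2N$, $r=1$. We take this choice of unknown from them. For barotropic flows, Guo, Song and Yang \cite{GSY} reached $p<6$ globally in dimension three, by using the momentum and $L^q$ estimates at low frequencies.

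We now define our space of data. Fix a smooth radial function $\zeta$, equal to $1$ for $|\xi|\leq1$ and to $0$ for $|\xi|\geq2$. Let $U^\ell=\mathcal F^{-1}(\zeta\hat U)$ and $U^h=U-U^\ell$. The letter $R$ always denotes a scale $2^{-k}$, $k\geq0$, and $r_j=2^{-j}R$ for $j\geq0$. The block $\D_0$ has symbol $\zeta(R\xi)$, and $\D_j$ has symbol $\zeta(r_j\xi)-\zeta(r_{j-1}\xi)$ for $j\geq1$. For a sequence of functions $b=(b_j)_{j\geq0}$ we write
$$\Sigma(b)=\Big(\sum_{j\geq0}r_j^{-1}b_j^2\Big)^{1/2}.$$

\begin{definition}
Let $\|\psi\|_{H_R}^2=R^{-1}\|\psi\|_{L^2}^2+\|\psi\|_{\dot H^{1/2}}^2$ and
$$\|f\|_{\cM_R}=\sup\{\|f\psi\|_{L^2}:\ \|\psi\|_{H_R}\leq1\},\qquad \|f\|_{\ell^pL^2}=\big\|\,\|f\|_{L^2(B(z,1))}\big\|_{L^p_z}.$$
For initial data $U_0$ we set
$$a^0_j=r_j|\D_jv_0|+r_j^2|\D_je_0|,\qquad G_R(U_0)=\Sigma(a^0),\qquad \|U_0\|_{\cE_R}=\|G_R(U_0)\|_{\cM_R}.$$
\end{definition}
Thus $\cM_1$ is the space of multipliers from $H^{1/2}$ to $L^2$. The corresponding solution spaces $X^\nu_R$, in which $\nu$ is a local H\"older exponent, are defined in Section \ref{s3}. As in the theorem of Koch and Tataru \cite{KT}, uniqueness holds in a small ball.

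\begin{definition}
A solution of (S) on a time interval $[0,T]$ or $[0,\infty)$ is a function $U$, continuous in time with values in $\cS'$, such that $w$ is bounded in $C^{1/2}(\R^N)$ on compact sets of positive times and (S) holds for $t>0$. It is \emph{admissible} if $\|U\|_{X^{1/2}_R}\leq\eta_*$ for some $R$. The constant $\eta_*>0$ depends only on $N$, $\cI$ and the coefficients, and is fixed in Section \ref{s52}.
\end{definition}
A solution for which $w$ is bounded in $C^{1/2}$ up to $t=0$ is always admissible. Our main result is the following.

\begin{theorem}\label{t1}
Let $N\geq2$ and assume (C) and (D). Let $p_N=8$ if $N\leq3$, and $p_N=2$ if $N\geq4$. There exist $\e_0,C,\tau>0$ such that if $\rho_0$ takes its values in $\cI$ and
\begin{equation}\label{small}
\e:=\|U_0^\ell\|_{\dot B^{N/2-1}_{2,\infty}}+\|U_0^h\|_{\cE_1}+\|G_1(U_0^h)\|_{\ell^{p_N}L^2}\leq\e_0,
\end{equation}
then (S) has a unique global admissible solution. It is a classical solution of (NHV) for $t>0$, its density stays within $C\e$ of $\cI$, and $\|U(t)\|_{L^\infty}\leq C\e\, t^{-\tau}$ for $t\geq1$.
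\end{theorem}
The second term in (\ref{small}) measures local singularities. The third one only asks for some decay at infinity. To express the result in Besov spaces, consider the range
\begin{equation}\label{range}
2\leq p<2N,\ \ 1\leq r\leq\infty,\qquad\text{or}\qquad p=2N,\ \ 1\leq r\leq2 .
\end{equation}

\begin{corollary}\label{c1}
Assume (C), (D), (\ref{range}), and that $\rho_0$ takes its values in $\cI$. If $N=2$ or $3$, Theorem \ref{t1} applies as soon as
$$\|U_0^\ell\|_{\dot B^{N/2-1}_{2,\infty}}+\|U_0^h\|_{\bB^{N/p}_{p,r}}$$
is small enough. The same holds for $N\geq4$ if $U_0^h$ is also small in $\bB^{1/2}_{2,2}$, which is automatic for $p=2$.
\end{corollary}
In the original unknowns we obtain the following.

\begin{corollary}\label{c2}
Assume (C) and (D). For every $N\geq2$, Theorem \ref{t1} applies in each of the following cases.
\begin{enumerate}
\item[(i)] The data $(q_0,u_0,\cT_0)$ are small in the spaces (\ref{old}).
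\item[(ii)] The density $\rho_0$ takes its values in $\cI$ and, with $\cH_0=q_0^2+|\n q_0|^2+|u_0|^2+\min(|\cT_0|,\cT_0^2)$, the quantity
$$\int_{\R^N}\cH_0\,dx+\sup_{x\in\R^N,\ 0<r\leq1}r^{2-N}\int_{B(x,r)}\cH_0\,dy$$
is small.
\end{enumerate}
\end{corollary}
Case (i) covers the data of Theorem 1 of \cite{H1}, and those of Theorem 2 of \cite{H1} with $\e'=0$. For $N=2$, case (ii) says that small energy and bounds on the density are enough.

The local theory requires neither (D) nor decay at infinity.

\begin{theorem}\label{t2}
Let $N\geq2$, assume (C), and let $\nu\geq1/2$ be non-integer. There exist $\eta_0,R_0,C>0$ with the following property. If $R\leq R_0$, if $\rho_0$ takes its values in $\cI$ and if $\|U_0\|_{\cE_R}\leq\eta_0$, then (S) has a unique admissible solution on $[0,R^2]$, and
$$\|U\|_{X_R^\nu}+\sup_{0\leq t\leq R^2}\big(\|U(t)\|_{\cE_R}+\|\rho(t)-e^{t\D}\rho_0\|_{L^\infty}\big)\leq C\|U_0\|_{\cE_R}.$$
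Two such solutions satisfy
$$\|U-U'\|_{X_R^\nu}\leq C\big(\|U_0-U_0'\|_{\cE_R}+\|q_0-q_0'\|_{L^\infty}\big).$$
For all $U_0\in\bB^{N/p}_{p,r}$, with $(p,r)$ as in (\ref{range}) and $r<\infty$, the condition $\|U_0\|_{\cE_R}\leq\eta_0$ holds for small $R$.
\end{theorem}

The last theorem shows that the upper limit in (\ref{range}) is optimal, whatever the coefficients.

\begin{theorem}\label{t3}
Let $N\geq2$ and assume (C). There exist $\varphi\in\cS$, data $U_0^n\in\cS$ with no low frequency part, and times $t_n\to0$ such that:
\begin{enumerate}
\item[(i)] $q_0^n\to0$ in $L^\infty$, and $U_0^n\to0$ in $\bB^s_{p,r}$ for all $1\leq p,r\leq\infty$ whenever $s<1/2$, or $s=1/2$ and $r>2$;
\item[(ii)] the admissible solution $U^n$ exists on $[0,t_n]$, and $\big|\int e^n(t_n)\varphi\,dx\big|\to\infty$.
\end{enumerate}
In particular there is norm inflation, even in $\cS'$, from data small in $\bB^{N/p}_{p,r}$ when $p>2N$, or $p=2N$ and $r>2$.
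\end{theorem}

\begin{remark}\label{r1}
The momenta in Theorem \ref{t3} tend to $0$ in $\mathrm{bmo}^{-1}$, so the local result of \cite{H2} has no analogue for (S). As in \cite{H1}, no sign condition is imposed on $\theta$, and $\theta_0$ is not bounded below in this construction. For data of locally finite energy with $\theta_0\geq0$ and $\rho_0\in\cI$ there is no threshold at all. Theorem \ref{t2} then applies as soon as $e_0$ is small in the largest critical space $B^{-2}_{\infty,\infty}$; see Section \ref{s33}.
\end{remark}

\begin{remark}
We do not claim that the low frequency condition or the exponent $p_N$ is optimal. In particular, for $N\geq4$ the global result reaches the whole range (\ref{range}) only under the additional decay assumption. We propagate the $\cE_R$ norm, and do not study the persistence of Besov regularity. Coefficients depending on the temperature are not treated.
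\end{remark}

The proof of Theorem \ref{t2} replaces maximal regularity in Besov spaces by pointwise bounds on local H\"older norms, with coefficients frozen separately on each parabolic cube. Norms on such cubes were used for quasilinear equations by Koch and Lamm \cite{KL}. The key inequality in $\cM_R$ is a version of a theorem of Maz'ya and Verbitsky \cite{MV}. For the use of multiplier spaces in incompressible flows, see \cite{LR}.

Section \ref{s3} introduces the function spaces. Section \ref{s4} proves the global results. It uses the local theory of Section \ref{s5}, which is independent of it. Section \ref{s6} proves Theorem \ref{t3}, and the appendix proves two lemmas.

\section{Littlewood-Paley theory and multiplier spaces}\label{s3}
We refer to \cite{BCD} for Besov spaces and the usual product and composition laws. Unless otherwise stated, constants are independent of $R$. We write $T=R^2$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and
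$$\Phi_j(x)=r_j^{-N}\langle x/r_j\rangle^{-M},\qquad \omega_z(x)=\langle x-z\rangle^{-N}.$$
The exponent $M$ can be taken as large as we wish, and may decrease finitely many times in a proof. For $2\leq p<\infty$, the norm of $f$ in $\ell^pL^2$ is equivalent to $\|\,\|\omega_zf\|_{L^2}\|_{L^p_z}$, and $L^r\hookrightarrow\ell^pL^2$ for $2\leq r\leq p$.

\subsection{First properties and the solution space}
The definition of $\cM_R$, the Sobolev inequality and testing against a bump function of width $r_j$ give respectively
\begin{equation}\label{Mb}
\|f\|_{\cM_R}\leq R^{\frac12}\|f\|_{L^\infty},\quad \|f\|_{\cM_R}\lesssim\|f\|_{L^{2N}},\quad \Phi_j*f^2\lesssim r_j^{-1}\|f\|^2_{\cM_R}.
\end{equation}
The norm of $\cM_R$ increases with $R$. If $R'\leq R$, the first block at scale $R'$ is a sum of blocks at scale $R$, and Cauchy--Schwarz gives $G_{R'}\lesssim G_R$. Hence
\begin{equation}\label{mono}
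\|U_0\|_{\cE_{R'}}\lesssim\|U_0\|_{\cE_R},\qquad\text{and also}\qquad \|U_0\|_{\cE_R}\lesssim R\|(v_0,e_0)\|_{L^\infty}.
\end{equation}

Fix a non-integer $\nu\geq1/2$ and let $I_j=[r_j^2/4,r_j^2]$. For a function $f$ on $(0,T]\times\R^N$ we set
$$[f]_j(x)=\sup_{t\in I_j}\|f(t,x+r_j\,\cdot)\|_{C^\nu(B(0,1))}.$$
Then
\begin{equation}\label{loc}
[fh]_j\lesssim[f]_j[h]_j,\qquad [f]_j\lesssim\|f\|_{L^\infty}+r_j[\n f]_j,\qquad [f]_j\lesssim\Phi_j*[f]_j .
\end{equation}
For the last inequality, cover $B(x,r_j)$ by finitely many balls $B(y_n,r_j/4)$, and note that $B(y_n,r_j/2)\subset B(y,r_j)$ whenever $|y-y_n|<r_j/2$.

\begin{definition}
The space $X_R=X_R^\nu$ is the Banach space of continuous $U$ on $(0,T]\times\R^N$ for which $\|U\|_{X_R}=\|G[U]\|_{\cM_R}$ is finite, where
$$G[U]=\Sigma(a),\qquad a_j=a_j[U]=r_j[v]_j+r_j^2[\n v]_j+r_j^2[e]_j .$$
\end{definition}
By (\ref{Mb}) and (\ref{loc}),
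\begin{equation}\label{sup}
a_j\lesssim\|U\|_{X_R},\qquad \int_0^T|w|\,dt\lesssim R^{\frac12}G[U],\qquad \int_0^T|v||w|\,dt\lesssim G[U]^2 .
\end{equation}
If $w$ is bounded in $C^\nu$, then $a_j\lesssim r_j$ and $\|U\|_{X_R}=O(R)$.

\subsection{Two lemmas}
Both lemmas are proved in the appendix. The first one is a pointwise form of the Schauder estimates.

\begin{lemma}\label{l1}
Let $K\in\cS$ and $k\in\{-1,0,1,2\}$, with $\int K=0$ if $k=2$. Set $K_t=t^{-(N+k)/2}K(\cdot/\sqrt t)$. Then
$$\Big[\int_0^tK_{t-s}*f(s)\,ds\Big]_j\lesssim r_j^{-k}\sum_{i\geq j}r_i^2\,\Phi_j*[f]_i ,$$
with a constant depending on finitely many seminorms of $K$.
\end{lemma}
The second one bounds the resulting positive operators. For non-negative functions $b_j$ and $h$, let
$$\Gamma_j(b)=\sum_{i\geq j}(1+i-j)\,\Phi_j*b_i+\sum_{i<j}2^{i-j}\,\Phi_i*b_i,\qquad \Lambda_j(h)=r_j\,\Phi_j*h .$$

\begin{lemma}\label{l2}
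For non-negative $b_j,f,h$, and uniformly in $z$,
\begin{align}
\|\Sigma(\Gamma(b))\|_{\cM_R}&\lesssim\|\Sigma(b)\|_{\cM_R},& \|\Sigma(\Lambda(h))\|_{\cM_R}&\lesssim\|h^{1/2}\|_{\cM_R}^2,\label{HM}\\
\|\omega_z\Sigma(\Gamma(b))\|_{L^2}&\lesssim\|\omega_z\Sigma(b)\|_{L^2},& \|\omega_z\Sigma(\Lambda(fh))\|_{L^2}&\lesssim\|f\|_{\cM_R}\|\omega_zh\|_{L^2}.\label{HW}
\end{align}
\end{lemma}

\subsection{Examples of initial data}\label{s33}
\begin{proposition}\label{pdata}
(a) If (\ref{range}) holds, then $\|U_0\|_{\cE_1}+\|G_1(U_0)\|_{L^p}\lesssim\|U_0\|_{\bB^{N/p}_{p,r}}$.

(b) Assume that $\rho_0\in\cI$ and that $\int_{B(x,r)}\cH_0\leq K^2r^{N-2}$ for all $x$ and all $r\leq R$, with $K\leq1$. Then $\|U_0\|_{\cE_R}\lesssim K$ and $(a_j^0)^2\lesssim r_j^2\,\Phi_j*\cH_0$.
\end{proposition}
\begin{pf}{Proof}
We first show that $\|U_0\|_{\cE_R}\lesssim K$ if, for some $s>1/2$,
\begin{equation}\label{crit}
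a_j^0\lesssim K,\qquad \Phi_k*(a_j^0)^2\lesssim K^2\,2^{-2s(j-k)}\quad(0\leq k\leq j).
\end{equation}
Since $|\D_k\psi|^2\lesssim\Phi_k*|\D_k\psi|^2$, we have $\|a_j^0\D_k\psi\|_{L^2}\lesssim K2^{-s(j-k)_+}\|\D_k\psi\|_{L^2}$ for all $j,k$. Thus, with $c=\min(\frac12,s-\frac12)$,
$$r_j^{-1/2}\|a_j^0\psi\|_{L^2}\lesssim K\sum_k2^{-c|j-k|}r_k^{-1/2}\|\D_k\psi\|_{L^2}.$$
Young's inequality gives $\|G_R(U_0)\psi\|_{L^2}\lesssim K\|\psi\|_{H_R}$, as claimed.

(a) We have $\|a_j^0\|_{L^p}=r_j^{N/p}c_j$, with $\|c\|_{\ell^r}$ bounded by the Besov norm. This gives the $L^p$ bound on $G_1(U_0)$ by Minkowski's inequality. If $p=2N$, we conclude by (\ref{Mb}). If $p<2N$, the inequalities of Bernstein and H\"older give (\ref{crit}) with $s=N/p$.

(b) We have $|v_0|^2\lesssim\cH_0$ and $|e_0|\lesssim\cH_0+\cH_0^{1/2}$. Moreover $r_j^2\Phi_j*\cH_0\lesssim K^2\leq1$. This proves the bound on $(a_j^0)^2$, which implies (\ref{crit}) with $s=1$.
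\end{pf}

The last assertion of Theorem \ref{t2} follows. Indeed, when $r<\infty$ we may write $U_0$ as the sum of a small term in $\bB^{N/p}_{p,r}$ and a term with compact spectrum, and apply (a) and (\ref{mono}).

To justify Remark \ref{r1}, note that $\cH_0\lesssim e_0+C$ when $\theta_0\geq0$. Testing against a bump function gives $r^{2-N}\int_{B(x,r)}\cH_0\lesssim\|e_0\|_{B^{-2}_{\infty,\infty}}+r^2$ for $r\leq1$. We then apply (b) with a small $R$.

\section{Existence of solutions for small initial data}\label{s4}
\subsection{Study of the linear part}
We assume (C) and (D). In this subsection and the next, the blocks $\D_j$ are those with $R=1$, and the norm of a triple $U$ in a function space means the norm of $(v,e)$. We write (S) as
\begin{equation}\label{LN}
\p_tU=LU+(0,\dv\cN_1,\dv\cN_2),
\end{equation}
where $\cN_1=(\A(\rho)-\A(1))U+\cQ$ and $\cN_2=\n\big((\alpha(\rho)-\alpha(1))e\big)+\cJ$. With the coefficients taken at $\rho=1$,
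$$LU=\big(-\dv m,\ \mu\D m+(\mu+\lambda)\n\dv m+\kappa\n\D q-\beta\n q-\gamma\n e,\ \chi\D e-\bar\theta\gamma\dv m\big).$$
For $\cN=(\cN_1,\cN_2)$, let $\mathcal D\cN$ be the solution of (\ref{LN}) with zero data. Fix an integer $\sigma\geq N+3$ and set
$$
\begin{array}{llll}
Z=B^\sigma_{4,\infty},& Z'=L^2\cap B^{\sigma-1}_{4,\infty},&\tau=\frac12-\frac N8&\text{if }N\leq3,\\[2mm]
Z=\dot B^{\frac{N-1}2}_{2,1}\cap\dot B^\sigma_{2,\infty},& Z'=\dot B^{\frac N2-1}_{2,1}\cap\dot B^{\sigma-1}_{2,\infty},&\tau=\frac14&\text{if }N\geq4,
\end{array}
$$
and $\tn W=\sup_{t\geq0}\langle t\rangle^\tau\|W(t)\|_Z$.

\begin{proposition}\label{plin}
We have
\begin{equation}\label{L1}
\tn{e^{tL}U_0^\ell}\lesssim\|U_0^\ell\|_{\dot B^{N/2-1}_{2,\infty}},\qquad \tn{\mathcal D\cN}\lesssim\sup_t\langle t\rangle^{2\tau}\|\cN(t)\|_{Z'}.
\end{equation}
If $N\geq4$, then $\tn{e^{tL}U_0}\lesssim\|U_0\|_{H^\sigma}$. If $N\leq3$, there is $c>0$ such that $\|e^{tL}U_0^h\|_{B^\sigma_{8,\infty}}\lesssim e^{-ct}\|U_0^h\|_{B^\sigma_{8,\infty}}$ and
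\begin{equation}\label{L2}
\|\D_0e^{tL}\n\|_{L^4\to L^4}\lesssim\langle t\rangle^{-\tau},\qquad \tn{\mathcal D\cN}\lesssim\sup_te^{ct}\|\cN(t)\|_{B^{\sigma-1}_{4,\infty}}.
\end{equation}
\end{proposition}
\begin{pf}{Proof}
As in \cite{CDX,H1}, we use a modified energy. For a solution of $\p_tU=LU$, the time derivative of
$$(\beta+\kappa|\xi|^2)|\hat q|^2+|\hat m|^2+|\hat e|^2/\bar\theta$$
is at most $-c|\xi|^2(|\hat m|^2+|\hat e|^2)$. That of $\operatorname{Re}(i\xi\hat q\cdot\overline{\hat m})$ is at most
$$-|\xi|^2(\beta+\kappa|\xi|^2)|\hat q|^2+C|\xi|^2\big(|\hat m|^2+|\xi||\hat q||\hat m|+|\hat q||\hat e|\big).$$
Adding a small multiple of the second quantity to the first, we get
\begin{equation}\label{sym}
|(\hat v,\hat e)(t,\xi)|\lesssim e^{-c|\xi|^2t}|(\hat v,\hat e)(0,\xi)| .
\end{equation}
Derivatives of the symbol are estimated by iterating $\p_\xi e^{tL}=\int_0^te^{(t-s)L}(\p_\xi L)e^{sL}ds$.

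\emph{High frequencies.} For $|\xi|\simeq2^j\gtrsim1$, in the variables $(2^j\hat q,\hat m,\hat e)$, the derivatives of order $k$ of $L(\xi)$ are $O(2^{j(2-k)})$. Those of $e^{tL}$ are therefore $O(2^{-jk}e^{-c4^jt})$. Hence $e^{tL}$ has norm $O(e^{-c4^jt})$ on functions of $L^r$ with spectrum in this annulus, for $1\leq r\leq\infty$. This gives the high frequency part of all the estimates, since time integration gains the factor $4^{-j}$.

\emph{Low frequencies.} Bernstein's inequality and (\ref{sym}), summed over the homogeneous blocks, give the bounds on $e^{tL}U_0^\ell$ and
$$\|\D_0e^{tL}\n\|_{Z'\to Z}\lesssim\langle t\rangle^{-1+\tau}.$$
As $0<\tau<1/2$, we have $\int_0^t\langle t-s\rangle^{-1+\tau}\langle s\rangle^{-2\tau}ds\lesssim\langle t\rangle^{-\tau}$. This proves (\ref{L1}).

For $|\xi|\leq2$, the derivatives of order $k$ of $e^{tL}$ are $O(\langle t\rangle^ke^{-c|\xi|^2t})$. So the kernel $K$ of $\D_0e^{tL}\n$ satisfies $\||x|^kK\|_{L^2}\lesssim\langle t\rangle^{k-1/2-N/4}$ for all $k\geq0$, whence $\|K\|_{L^1}\lesssim\langle t\rangle^{N/4-1/2}$. Interpolating the resulting $L^\infty$ bound with the $L^2$ bound $\langle t\rangle^{-1/2}$ gives the first inequality in (\ref{L2}). The second one follows.
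\end{pf}

\subsection{Global existence for smooth data}
\begin{proposition}\label{psm}
Let $U_0=V_0+W_0$, where $V_0$ is the high frequency part of some triple if $N\leq3$, and $V_0=0$ if $N\geq4$. If
$$K=\|V_0\|_{B^\sigma_{8,\infty}}+\tn{e^{tL}W_0}$$
is small enough, then (S) has a global solution $U=e^{tL}V_0+W$ with $\tn W\lesssim K$. If $N\geq4$, then also $\tn{e^{tL}U(t_0)}\lesssim K$ for $0\leq t_0\leq1$.
\end{proposition}
\begin{pf}{Proof}
Let $V=e^{tL}V_0$. We look for a fixed point of $W\mapsto e^{tL}W_0+\mathcal D\cN(V+W)$ in a ball $\tn W\leq CK$. Each term of $\cN$ is a smooth function of $q$ times two or three components of $(v,e,\n v,\n e)$. We claim that
\begin{equation}\label{NW}
\|\cN(W)\|_{Z'}\lesssim\|W\|_Z^2 .
\end{equation}
For $N\leq3$, this holds because $B^{\sigma-1}_{4,\infty}$ is an algebra embedded in $L^4\cap L^\infty$. For $N\geq4$, all the components lie in $\dot B^{(N-1)/2}_{2,1}\cap\dot B^{\sigma-1}_{2,\infty}\subset\dot B^{N/2}_{2,1}$. The product of two of them lies in $\dot B^{N/2-1}_{2,1}$, on which $\dot B^{N/2}_{2,1}$ acts by multiplication, and $\dot B^{\sigma-1}_{2,\infty}\cap L^\infty$ is an algebra.

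Let $N\leq3$. The product maps $B^{\sigma-1}_{8,\infty}\times(B^{\sigma-1}_{4,\infty}+B^{\sigma-1}_{8,\infty})$ into $B^{\sigma-1}_{4,\infty}$. Since $\n q$ is a component of $v$, the first components of both $V$ and $W$ lie in $B^\sigma_{8,\infty}$. Each term of $\cN(V+W)-\cN(W)$ has one factor from $V$ and another from $V$ or $W$. Hence
\begin{equation}\label{NV}
\|\cN(V+W)-\cN(W)\|_{B^{\sigma-1}_{4,\infty}}\lesssim Ke^{-ct}(K+\|W\|_Z).
\end{equation}
The same product laws give the Lipschitz versions of (\ref{NW}) and (\ref{NV}) with respect to $W$. By Proposition \ref{plin}, the map preserves the ball and has Lipschitz constant $O(K)$. For the last assertion, apply (\ref{L1}) to the source $\cN(U)$ truncated to $[0,t_0]$.
\end{pf}

\subsection{Global existence for critical data}
\begin{pf}{Proof of Theorem \ref{t1}}
Take $\sigma=N+3$ and $\nu=\sigma+1/2$. Fix $R$ so small that Theorem \ref{t2} and Proposition \ref{pdec} below apply, and let $T=R^2$. In this proof the constants may depend on $R$.

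By Bernstein's inequality, $U_0^\ell$ and its derivatives are $O(\e)$ in $L^\infty$. So $\|U_0\|_{\cE_R}\lesssim\e$ by (\ref{mono}), and Theorem \ref{t2} gives a solution on $[0,T]$. We show that $U(T)$ satisfies the hypothesis of Proposition \ref{psm} with $K\lesssim\e$. Note that, by (\ref{loc}), the norm of $(v,e)(T)$ in $W^{\sigma,p}$ is controlled by $\|G[U]\|_{\ell^pL^2}$.

\emph{1) The case $N\leq3$.} We have $\|G_R(U_0^\ell)\|_{L^8}\lesssim\e$. Proposition \ref{pdec}, with $U^\flat=0$, gives $\|G[U]\|_{\ell^8L^2}\lesssim\e$. Thus $V_0=U(T)^h$ is $O(\e)$ in $B^\sigma_{8,\infty}$.

Let $W_0=U(T)^\ell$. The quantities $\cN_1$, $(\alpha(\rho)-\alpha(1))e$ and $\cJ$ are bounded by $C|v|(|w|+|v|^2)$. By (\ref{sup}), their integrals over $(0,T)$ are bounded by $CG[U]^2$. Duhamel's formula for (\ref{LN}) therefore yields
$$W_0=e^{TL}U_0^\ell+\sum_{k=1}^N\p_kf_k^\ell,\qquad |f_k|\lesssim\Phi_0*G[U]^2 .$$
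Consequently $\|f_k\|_{L^4}\lesssim\|G[U]\|_{\ell^8L^2}^2\lesssim\e^2$, and (\ref{L1}) and (\ref{L2}) give $\tn{e^{tL}W_0}\lesssim\e$.

\emph{2) The case $N\geq4$.} Let $U^\flat$ be the solution with data $U_0^\ell$ given by Proposition \ref{psm}, applied with $\sigma+N+2$ in place of $\sigma$. Then $w^\flat$ is $O(\e)$ in $C^\nu$, and $\tn{e^{tL}U^\flat(T)}\lesssim\e$. Proposition \ref{pdec} gives
$$\|G[U-U^\flat]\|_{L^2}\lesssim\|G_1(U_0^h)\|_{L^2}\lesssim\e .$$
So $(U-U^\flat)(T)$ is $O(\e)$ in $H^\sigma$, and $\tn{e^{tL}U(T)}\lesssim\e$ by Proposition \ref{plin}.

In both cases Proposition \ref{psm} extends $U$ to $[T,\infty)$, with the stated decay. For $t>0$, $(v,e)$ is of class $C^3$ in $x$, so $U$ is a classical solution. Uniqueness is proved in Section \ref{s52}.
\end{pf}

\begin{pf}{Proof of Corollaries \ref{c1} and \ref{c2}}
Corollary \ref{c1} follows from Proposition \ref{pdata}(a). Indeed $p\leq2N<8$ when $N\leq3$, and $\|G_1(U_0^h)\|_{L^2}\simeq\|U_0^h\|_{\bB^{1/2}_{2,2}}$.

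For Corollary \ref{c2}(i), recall that if $s,s'\leq N/2$ and $s+s'\geq0$, the product maps $\dot B^s_{2,1}\times\dot B^{s'}_{2,1}$ into $\dot B^{s+s'-N/2}_{2,\infty}$, and into $\dot B^{s+s'-N/2}_{2,1}$ if $s+s'>0$. Hence $m_0$, $\kappa(\rho_0)\n q_0$ and $\Pi(\rho_0)$ are small in $\dot B^{N/2-1}_{2,1}$. Since $N\geq2$, a second application shows that $e_0$ is small in $\dot B^{N/2-1}_{2,\infty}+\dot B^{N/2-2}_{2,\infty}$. Moreover $q_0$ is small in $L^\infty$. So Corollary \ref{c1} applies with $p=2$, $r=\infty$.

For (ii), Proposition \ref{pdata}(b) shows that $\|U_0\|_{\cE_1}$ is small and that
$$\|G_1(U_0)\|_{L^2}^2+\|U_0^\ell\|_{L^2}^2\lesssim\int\cH_0\,dx .$$
This implies (\ref{small}).
\end{pf}

\section{Local theory for large data}\label{s5}
\subsection{Study of the linearized equation}
For a given function $\varrho(t,x)$, consider on $[0,T]$ the system
\begin{equation}\tag{N}
\begin{cases}
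\p_tq+\dv m=0,\\
\p_tm=\dv(\A(\varrho)U+F),\\
\p_te=\D(\alpha(\varrho)e+H)+\dv J .
\end{cases}
\end{equation}
To the sources we associate
$$b_j=r_j^2[(F,H)]_j,\qquad h=\sum_jr_j^2[J]_j,\qquad \|(F,H,J)\|_{Y_R}=\|\Sigma(b)\|_{\cM_R}+\|h^{1/2}\|^2_{\cM_R}.$$
The last expression is a norm. It controls the sources in $L^1((0,T)\times B(x,1))$, uniformly in $x$.

\begin{proposition}\label{pN}
There is $\eta>0$ with the following property. Let $\varrho$ take its values in $\cI$ and satisfy $r_j[\n\varrho]_j+r_j^2[\p_t\varrho]_j\leq\eta$ for all $j$. Then for all $U_0\in\cE_R$ and $(F,H,J)\in Y_R$, the system (N) has a unique solution in $X_R\cap C([0,T];\cS')$, and
\begin{equation}\label{NX}
\|U\|_{X_R}\lesssim\|U_0\|_{\cE_R}+\|(F,H,J)\|_{Y_R}.
\end{equation}
Moreover, if $h\leq f_1f_2$, then
\begin{equation}\label{Nw}
\|\omega_zG[U]\|_{L^2}\lesssim\|\omega_zG_R(U_0)\|_{L^2}+\|\omega_z\Sigma(b)\|_{L^2}+\|f_1\|_{\cM_R}\|\omega_zf_2\|_{L^2}.
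\end{equation}
\end{proposition}
\begin{pf}{Proof}
\emph{1) Constant coefficients.} Let $\varrho\in\cI$ be constant, and write the homogeneous system as $\p_tU=L_\varrho U$. In the variables $(|\xi|\hat q,\hat m,|\xi|^{-1}\hat e)$, the symbol of $L_\varrho$ is homogeneous of degree $2$. For $|\xi|=1$ its eigenvalues are $-\alpha$, $-\mu/\varrho$ and the roots of
$$X^2+\frac{2\mu+\lambda}{\varrho}X+\varrho\kappa .$$
By (C) they have negative real parts. Since $L_\varrho(\xi)$ is polynomial in $\xi$, the entries of $e^{L_\varrho(\xi)}$ lie in a bounded subset of $\cS$ as $\varrho$ ranges over $\cI$. Give $q,m,e$ the orders $0,1,2$. By scaling, the entry of $e^{tL_\varrho}$ which maps a component of order $k_1$ to one of order $k_2$ is the convolution with $t^{-(N+k_2-k_1)/2}K(\cdot/\sqrt t)$, for some $K\in\cS$.

Consider first the free evolution of $\D_iU_0$. For all $l\geq0$ and $t\leq T$,
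$$r_i^{1+l}|\n^lv|+r_i^{2+l}|\n^le|\lesssim e^{-ct/r_i^2}\,\Phi_i*a_i^0 .$$
For $i\geq1$ this follows from scaling, since $|\D_iq_0|\lesssim r_i\Phi_i*|\D_i\n q_0|$. For $i=0$ we use that $m$ depends on $q_0$ only through $\n q_0$, and that $e$ does not depend on $q_0$. The contribution of this block to $a_j$ is thus at most $C2^{i-j}\Phi_i*a_i^0$ if $i<j$, and at most $C2^{C(i-j)}e^{-c4^{i-j}}\Phi_j*a_i^0$ if $i\geq j$. Summing over $i$,
\begin{equation}\label{free}
a_j[e^{tL_\varrho}U_0]\lesssim\Gamma_j(a^0).
\end{equation}

Consider next the Duhamel integral. The maps from $(F,H)$ to $q$, to $(\n q,m)$ and to $(\n^2q,\n m,e)$ have the form of Lemma \ref{l1}, with $k=0$, $1$ and $2$ respectively. Their kernels have mean zero, since they are derivatives. The maps from $J$ have the same form, with $k=-1$, $0$ and $1$. As $r_j\leq1$, we obtain
\begin{equation}\label{const}
a_j[U]\lesssim\Gamma_j(a^0)+\sum_{i\geq j}\Phi_j*b_i+\Lambda_j(h).
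\end{equation}
Every solution in $X_R\cap C([0,T];\cS')$ is given by Duhamel's formula, as one sees by testing against solutions of the adjoint system in $\cS$.

\emph{2) Variable coefficients.} Let $U$ be a solution in this class. Fix $j$ and $x$, and set $\varrho_*=\varrho(r_j^2,x)$. For $i\geq j$, moving first in time and then in space gives
$$[\varrho-\varrho_*]_i(y)\lesssim\eta\,(1+i-j)\,\langle(x-y)/r_j\rangle .$$
Now $U$ solves the system with constant coefficient $\varrho_*$, with the additional sources $(\A(\varrho)-\A(\varrho_*))U$ in $F$ and $(\alpha(\varrho)-\alpha(\varrho_*))e$ in $H$. We apply (\ref{const}) for this $j$ and at this point $x$, and absorb the factor $\langle(x-y)/r_j\rangle$ in $\Phi_j$. This gives, for all $j$ and $x$,
$$a_j\lesssim\Gamma_j(a^0)+\Gamma_j(b)+\eta\,\Gamma_j(a)+\Lambda_j(h).$$
Lemma \ref{l2} then yields (\ref{NX}) and (\ref{Nw}) for small $\eta$. The absorbed terms are finite because $U\in X_R$ and $\omega_z\in H_R$. Uniqueness follows.

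\emph{3) Existence.} The functions $\varrho_s=1+s(\varrho-1)$, $0\leq s\leq1$, all satisfy the hypothesis. For $s=0$, the solution exists by step 1. Passing from $s$ to $s'$ adds a source of norm at most $C|s-s'|\|U\|_{X_R}$ in $Y_R$. By (\ref{NX}) and a Neumann series, solvability extends from $s=0$ to $s=1$ in steps of fixed length.
\end{pf}

\subsection{Local existence theorem}\label{s52}
\begin{pf}{Proof of Theorem \ref{t2}}
Set $\varrho=e^{t\D}\rho_0$, which takes its values in $\cI$. The proof of (\ref{free}) applies to the heat semigroup. With (\ref{HM}) and (\ref{sup}), it gives
$$r_j[\n\varrho]_j+r_j^2[\p_t\varrho]_j\lesssim\|U_0\|_{\cE_R}.$$
So Proposition \ref{pN} applies if $\eta_0$ is small. The system (S) is (N) with the sources $\mathbf F(U)=(F,H,J)$, where
$$F=(\A(\rho)-\A(\varrho))U-\beta q\,\Id+\cQ,\quad H=(\alpha(\rho)-\alpha(\varrho))e,\quad J=-\bar\theta\gamma m+\cJ .$$
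Let $\mathcal B$ be the set of $U\in X_R$ such that $\|U\|_{X_R}\leq\eta_1$ and $q(t)=q_0-\dv\int_0^tm\,ds$, where $\eta_1\geq\eta_0$ will be chosen small. This set is closed. It contains the solution of (N) with zero sources if $\eta_0/\eta_1$ is small.

\emph{1) Uniform bounds.} For $U\in\mathcal B$, the mass equation gives, as in \cite{H2},
$$\rho-\varrho=-\int_0^te^{(t-s)\D}\dv(m+\n q)\,ds .$$
By (\ref{sup}), $|v(s)|\lesssim s^{-1/2}\|U\|_{X_R}$. Hence
\begin{equation}\label{dens}
\|\rho-\varrho\|_{L^\infty}\lesssim\|U\|_{X_R},\qquad [\rho-\varrho]_j\lesssim\eta_1 .
\end{equation}
Thus $\rho$ stays in a small neighborhood of $\cI$, and $[f(q)]_j\lesssim1$ for each smooth $f$. From the form of $\cQ$ and $\cJ$ we get
$$b_j\lesssim(\eta_1+r_j)a_j,\qquad r_j^3[J]_j\lesssim(a_j+r_j^2)a_j .$$
The second inequality gives $h\lesssim(G[U]+R^{3/2})G[U]$. Since $\|R^{3/2}\|_{\cM_R}\leq R^2$, we conclude that
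\begin{equation}\label{FB}
\|\mathbf F(U)\|_{Y_R}\lesssim(\eta_1+R)\|U\|_{X_R}.
\end{equation}

\emph{2) Contraction.} Let $U\in\mathcal B$, and let $U'$ belong to the corresponding set for data $U_0'$. Put $\delta=\|U-U'\|_{X_R}+\|q_0-q_0'\|_{L^\infty}$. As for (\ref{dens}), we have $[q-q']_j\lesssim\delta$, and therefore $[f(q)-f(q')]_j\lesssim\delta$. We write
\begin{equation}\label{split}
\begin{aligned}
&(\A(\rho)-\A(\varrho))U-(\A(\rho')-\A(\varrho))U'\\
&\qquad=(\A(\rho)-\A(\varrho))(U-U')+(\A(\rho)-\A(\rho'))U',
\end{aligned}
\end{equation}
and likewise for $H$. In each term of $\cQ$ and $\cJ$ we change one factor at a time. The estimates of step 1 then give
\begin{equation}\label{FL}
\|\mathbf F(U)-\mathbf F(U')\|_{Y_R}\lesssim(\eta_1+R)\,\delta .
\end{equation}
Choose $\eta_1$ and $R_0$ small, and then $\eta_0$. By (\ref{NX}), (\ref{FB}) and (\ref{FL}), the map sending $U$ to the solution of (N) with sources $\mathbf F(U)$ is a contraction of $\mathcal B$. Its fixed point solves (S) and satisfies $\|U\|_{X_R}\lesssim\|U_0\|_{\cE_R}$. Applying (\ref{NX}) and (\ref{FL}) to the difference of two solutions gives the Lipschitz estimate.

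\emph{3) The bound in $\cE_R$.} Let $t\in I_j$, and let $a_i^t$ be defined like $a_i^0$, with $U(t)$ in place of $U_0$. For $i\leq j$, integrating (S) over $(0,t)$ gives
$$a_i^t\lesssim a_i^0+\sum_{k\geq j}\Phi_i*a_k+\Lambda_i(h).$$
For $i>j$, we have $a_i^t\lesssim2^{j-i}\Phi_j*a_j$ by (\ref{loc}). In both cases $a_i^t\lesssim a_i^0+\Gamma_i(a)+\Lambda_i(h)$, and (\ref{HM}) gives the required bound.

\emph{4) Uniqueness.} Let $\eta_*$ be the value of $\eta_1$ for $\nu=1/2$. After decreasing $\eta_0$, the solution $U$ constructed for a given $\nu$ is admissible. Let $U'$ be another admissible solution with the same data. For small $R'$, both have norm at most $\eta_*$ in $X^{1/2}_{R'}$. By (\ref{mono}), step 2 applies at the scale $R'$ with $\nu=1/2$, so $U=U'$ on $[0,R'^2]$.

If the two solutions agree up to a time $t_0>0$, take $t_0$ as the initial time. The norms in $\cE_{R'}$ and $X^{1/2}_{R'}$ are then $O(R')$. The same argument, with $\cI$ slightly enlarged, shows that they agree beyond $t_0$. This proves uniqueness on any time interval, in Theorem \ref{t1} as well.
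\end{pf}

\subsection{Decay at infinity}
\begin{proposition}\label{pdec}
After decreasing $\eta_0$ and $R_0$, the following holds. Let $U$ be given by Theorem \ref{t2}. Let $U^\flat$ be a solution on $[0,T]$ with $\rho^\flat\in\cI$ and $\sup_t\|w^\flat(t)\|_{C^\nu}\leq1$. Then for $2\leq p<\infty$,
$$\|G[U-U^\flat]\|_{\ell^pL^2}\lesssim\|G_R(U_0-U_0^\flat)\|_{\ell^pL^2}.$$
\end{proposition}
\begin{pf}{Proof}
The difference solves (N) with $\varrho=e^{t\D}\rho_0$ and the sources $\mathbf F(U)-\mathbf F(U^\flat)$. Let $\tilde a_j=a_j[U-U^\flat]$. We split the sources as in (\ref{split}), arranging that each difference $f(q)-f(q^\flat)$ multiplies only components of $w^\flat$. This time we use
$$[f(q)-f(q^\flat)]_j\lesssim r_j^{-1}\tilde a_j,\qquad [w^\flat]_j\lesssim1,\qquad a_j[U^\flat]\lesssim r_j .$$
We obtain
$$b_j\lesssim(\eta_0+R)\tilde a_j,\qquad h\lesssim\big(G[U]+G[U^\flat]+R^{3/2}\big)\,G[U-U^\flat].$$
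The first factor in the bound for $h$ has norm $O(\eta_0+R)$ in $\cM_R$. So both source terms in (\ref{Nw}) can be absorbed, and
$$\|\omega_zG[U-U^\flat]\|_{L^2}\lesssim\|\omega_zG_R(U_0-U_0^\flat)\|_{L^2}.$$
It remains to take the $L^p$ norm in $z$.
\end{pf}

\section{Ill-posedness beyond the range $p\leq2N$}\label{s6}
A wave of frequency $K$ whose momentum has size $K^{1/2}$ carries an energy flux of size $K^2$ during a time $K^{-2}$. It can thus displace a finite amount of energy. To reach the endpoint $p=2N$, $r>2$, we superpose many frequencies, following Bourgain and Pavlovi\'c \cite{BP}. In this section $\mu,\lambda,\kappa$ are evaluated at $\rho=1$, and $(\mathbf e_i)$ is the canonical basis.

\begin{pf}{Proof of Theorem \ref{t3}}
\emph{1) A plane wave with non-zero flux.} The system $\p_tU=L_1U$ has the exponentially decaying solution
$$q=-z(t)\cos x_1,\qquad m=y(t)\sin x_1\,\mathbf e_1+e^{-\mu t}\cos x_1\,\mathbf e_2,\qquad e=0,$$
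where
$$z'=y,\qquad y'=-(2\mu+\lambda)y-\kappa z,\qquad z(0)=\mu,\qquad y(0)=\kappa .$$
The Laplace transforms $\tilde y,\tilde z$ of $y,z$ at the point $\mu$ satisfy
$$\mu\tilde z-\mu=\tilde y,\qquad (3\mu+\lambda)\tilde y+\kappa\tilde z=\kappa .$$
Hence $\tilde y=0$ and $\tilde z=1$. Let $\mathbf c\in\R^N$ be the integral over $t>0$ of the average in $x_1$ of $\cJ_2$ for this wave. By (\ref{J2}),
$$\mathbf c\cdot\mathbf e_2=\frac12\int_0^\infty e^{-\mu t}\big((\lambda-\mu)y+\kappa z\big)dt=\frac\kappa2\neq0 .$$
Fix a real non-zero $\phi\in\cS$ with spectrum in the unit ball, and let $\varphi=-\mathbf c\cdot\n(\phi^2)$. Then
$$c_*:=\int\phi^2\,\mathbf c\cdot\n\varphi\,dx=\|\varphi\|_{L^2}^2>0 .$$

\emph{2) The data.} Let $A$ be a large power of $2$, $R=A^{-4}$, $T=R^2$, and let $n\geq2^A$ be an integer. We take $e_0=0$ and
\begin{align*}
q_0&=-\frac{A\mu}{\sqrt n}\sum_{k=n+1}^{2n}2^{-k/2}\phi(x)\cos(2^kx_1),\\
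m_0&=\frac{A}{\sqrt n}\sum_{k=n+1}^{2n}2^{k/2}\phi(x)\big(\kappa\sin(2^kx_1)\,\mathbf e_1+\cos(2^kx_1)\,\mathbf e_2\big).
\end{align*}
Then $\|q_0\|_{L^\infty}\lesssim A2^{-n/2}$ and
$$\|U_0\|_{\bB^s_{p,r}}\lesssim An^{-1/2}\big\|(2^{k(s-1/2)})_{n<k\leq2n}\big\|_{\ell^r}.$$
This proves (i) as $A\to\infty$.

We have $a_j^0\lesssim An^{-1/2}r_j^{1/2}$, and $a_j^0=0$ except for $O(n)$ values of $j$. Thus $G_R(U_0)\lesssim A$, and $\|U_0\|_{\cE_R}\lesssim AR^{1/2}=A^{-1}$. For large $A$, Theorem \ref{t2} gives the solution $U$ on $[0,T]$.

Let $U^L=e^{tL_1}U_0$, whose last component vanishes. We have
$$\|U\|_{X_R}+\|U^L\|_{X_R}+\|q\|_{L^\infty}\lesssim A^{-1}.$$
The difference $U-U^L$ solves (N) with $\varrho=1$ and zero data. As in (\ref{FB}), its sources are $O(A^{-2})$ in $Y_R$. Hence $\|U-U^L\|_{X_R}\lesssim A^{-2}$.

\emph{3) Reduction to the quadratic flux.} The energy equation gives
$$\int e(T)\varphi\,dx=\int_0^T\!\!\int\big(\alpha(\rho)e\,\D\varphi+\bar\theta\gamma\,m\cdot\n\varphi-\cJ(U)\cdot\n\varphi\big)\,dx\,dt .$$
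We have $|\n\varphi|+|\D\varphi|\lesssim\omega_0^2$ and $\|\omega_0f\|_{L^2}\lesssim R^{-1/2}\|f\|_{\cM_R}$. So, by (\ref{sup}), the first two terms contribute $O(A^{-1})$. By the decomposition of $\cJ$ preceding (\ref{J2}), and since $e=e-e^L$,
$$\int_0^T|\cJ(U)-\cJ_2(U^L)|\,dt\lesssim\big(G[U]+G[U^L]\big)G[U-U^L]+A^{-1}G[U]^2 .$$
The integral of the right-hand side against $\omega_0^2$ is $O(R^{-1}A^{-3})=O(A)$. Therefore, uniformly in $n$,
\begin{equation}\label{red}
\int e(T)\varphi\,dx=-\int_0^T\!\!\int\cJ_2(U^L)\cdot\n\varphi\,dx\,dt+O(A).
\end{equation}

\emph{4) Conclusion.} Since $\hat\varphi$ is supported in $\{|\xi|\leq2\}$, only the interactions between the frequencies $K\mathbf e_1+\xi$ and $-K\mathbf e_1+\xi'$, with the same $K=2^k$ and $|\xi|,|\xi'|\leq1$, contribute to (\ref{red}).

Write such a contribution by Plancherel's formula, and replace $t$ by $t/K^2$. By homogeneity the powers of $K$ cancel. The symbols of $\cJ_2$ and $e^{tL_1}$ are then evaluated at $\mathbf e_1+\xi/K$ and $-\mathbf e_1+\xi'/K$, and the time integral is over $(0,K^2T)$. These symbols are continuous, and the integrand is $O(e^{-ct})$ uniformly in $K$. By dominated convergence and step 1, the contribution of the index $k$ is $A^2n^{-1}(c_*+o(1))$ as $k\to\infty$, for fixed $A$.

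We may thus choose $n=n(A)$ so large that the double integral in (\ref{red}) is at least $c_*A^2/2$. Letting $A\to\infty$ proves (ii), with times $T=A^{-8}$.
\end{pf}

\section{Appendix}
\begin{pf}{Proof of Lemma \ref{l1}}
By scaling we may assume $r_j=1$, so that $t\in[1/4,1]$. Fix $x$. If $s\in I_i$ with $i\geq j+2$, then $t-s\geq3/16$. All the derivatives of $K_{t-s}$ are then bounded by $C\Phi_j$, and $I_i$ contributes at most $Cr_i^2\,\Phi_j*[f]_i(x)$.

For $s\in I_j\cup I_{j+1}$, write $f=\vartheta f+(1-\vartheta)f$, where $\vartheta$ is a cut-off function equal to $1$ on $B(x,2)$ and supported in $B(x,3)$. For $|y|\geq1$ and $0<t-s\leq1$, the derivatives of $K_{t-s}(y)$ are bounded by $C\Phi_j(y)$. This handles $(1-\vartheta)f$.

By (\ref{loc}), $\|\vartheta f(s)\|_{C^\nu}\lesssim\Phi_j*([f]_j+[f]_{j+1})(x)$. Since $C^\nu=B^\nu_{\infty,\infty}$, it remains to check that $\int_0^1\|\D_lK_t\|_{L^1}dt\lesssim1$ uniformly in $l\geq0$, for the usual dyadic blocks. This is clear for $k\leq1$. For $k=2$, the condition $\int K=0$ gives
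$$\|\D_lK_t\|_{L^1}\lesssim t^{-1}\min\big(2^l\sqrt t,\,(2^l\sqrt t)^{-1}\big),$$
and the integral of this function is bounded independently of $l$.
\end{pf}

\begin{pf}{Proof of Lemma \ref{l2}}
We use twice the inequality
\begin{equation}\label{gag}
\sum_jr_j^{-1}\iint\Phi_j(y)\,|\psi(x)-\psi(x-y)|^2dx\,dy\lesssim\|\psi\|_{H_R}^2 .
\end{equation}
It holds for $M\geq N+2$, because then $\sum_jr_j^{-1}\Phi_j(y)\lesssim|y|^{-N-1}$.

\emph{1) The operator $\Gamma$.} By Young's inequality for sequences, the maps
$$b\mapsto\Big(\sum_{i\geq j}(1+i-j)b_i\Big)_j,\qquad b\mapsto\Big(\sum_{i<j}2^{i-j}b_i\Big)_j$$
increase $\Sigma(b)$ pointwise by at most a constant factor. So it suffices to treat $b\mapsto(\Phi_j*b_j)_j$. The weighted estimate follows from $\omega_z(x)\lesssim\langle(x-y)/r_j\rangle^N\omega_z(y)$.

Let $K=\|\Sigma(b)\|_{\cM_R}$. By (\ref{Mb}), $\Phi_j*b_j^2\lesssim K^2$. Cauchy--Schwarz then gives
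$$|\psi(x)|\,\Phi_j*b_j(x)\leq\Phi_j*(|\psi|b_j)(x)+CK\Big(\int\Phi_j(y)|\psi(x)-\psi(x-y)|^2dy\Big)^{1/2}.$$
We square, multiply by $r_j^{-1}$, sum and integrate. The first term gives $C\|\psi\Sigma(b)\|_{L^2}^2$, and the second is bounded by (\ref{gag}). This proves the first inequality in (\ref{HM}).

\emph{2) The operator $\Lambda$.} The function $\langle x\rangle^{-M}$ has a rapidly decreasing Fourier transform. Hence $\sum_jr_j|\hat\Phi_j(\xi)|^2\lesssim(R^{-1}+|\xi|)^{-1}$, and by duality
\begin{equation}\label{dual}
\sum_jr_j\|\Phi_j*(f_1f_2)\|_{L^2}^2\lesssim\|f_1f_2\|_{H_R'}^2\leq\|f_1\|_{\cM_R}^2\|f_2\|_{L^2}^2 .
\end{equation}
Moving the weight inside the convolution as above gives the second inequality in (\ref{HW}).

Now let $K=\|h^{1/2}\|_{\cM_R}^2$ and $\psi\in H_R$. Let $\Psi_j$ be the multiple of $\langle x/r_j\rangle^{-N-2}$ with integral $1$, and let $\psi_j=\Psi_j*\psi$. Since $\Phi_j*h\lesssim Kr_j^{-1}$, inequality (\ref{gag}) gives
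$$\sum_jr_j\|(\psi-\psi_j)\,\Phi_j*h\|_{L^2}^2\lesssim K^2\|\psi\|_{H_R}^2 .$$
Write $\psi=\mathcal G*f$, where $\mathcal G\geq0$ is the Bessel kernel with symbol $(R^{-2}+|\xi|^2)^{-1/4}$. Let $\psi^*=\mathcal G*f^*$, where $f^*$ is the Hardy--Littlewood maximal function of $f$. Then $\|\psi^*\|_{H_R}\lesssim\|\psi\|_{H_R}$ and $\Psi_j*|\psi|\lesssim\psi^*$. It follows that
$$|\psi_j(x)|\lesssim\langle(x-y)/r_j\rangle^{N+2}\,\psi^*(y)\quad\text{for all }x,y .$$
So $|\psi_j|\,\Phi_j*h\lesssim\Phi_j*(\psi^*h)$, with a smaller $M$ on the right. Applying (\ref{dual}) with $f_1=h^{1/2}$ and $f_2=\psi^*h^{1/2}$, we get
$$\sum_jr_j\|\psi_j\,\Phi_j*h\|_{L^2}^2\lesssim K^2\|\psi\|_{H_R}^2 .$$
Together these two bounds prove the second inequality in (\ref{HM}).
\end{pf}

\end{document}
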